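\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Div}{div}

\title[Generic finiteness of self-similar solutions]{Generic finiteness of forward self-similar solutions of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, in dimensions two and three, an open and dense set of scale invariant initial data for the unforced Navier--Stokes equations have only finitely many forward self-similar solutions. The data may be arbitrarily large. The number of solutions is odd and all of them are non-degenerate. We also show that the solutions lying over a generic ray of data form a real analytic curve.
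\end{abstract}
\maketitle

\section{Introduction}
A solution of the Navier--Stokes equations
$$
\partial_t u-\Delta u+\Div(u\otimes u)+\nabla\pi=0,\qquad \Div u=0
$$
on $\R^d\times(0,\infty)$ is \emph{forward self-similar} if $u(x,t)=t^{-1/2}U(x/\sqrt t)$. In this case the \emph{profile}, $U$, satisfies Leray's equations
\begin{equation}\label{LerayEqn}
\LL U+\Div(U\otimes U)+\nabla P=0,\quad \Div U=0,\quad\mbox{where } \LL=-\Delta-\tfrac12x\cdot\nabla-\tfrac12 .
\end{equation}
The initial value, $a$, of $u$ is homogeneous of degree $-1$ and plays the role of a boundary value of $U$ at infinity. A small datum has a unique small profile \cite{CP}. Jia and \v{S}ver\'ak \cite{JS1} showed that in $\R^3$ every H\"older continuous datum has at least one profile, and the same is now known in $\R^2$ \cite{AGKR,GLX}. They compared \eqref{LerayEqn} with the steady Navier--Stokes problem in a bounded domain, conjectured that large data may have several profiles, and based their approach to non-uniqueness on the bifurcations expected for generic data \cite{JS2}. For the steady problem, classical theorems of Foias--Temam \cite{FT} and Saut--Temam \cite{ST} say that there are generically finitely many solutions. We prove the corresponding statement for \eqref{LerayEqn}.

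Throughout, $d\geq2$, $p=d+1$ and $G$ is a closed subgroup of $O(d)$. A vector field is \emph{invariant} if it commutes with $G$. The main case is that of the trivial group, when this is no restriction. Other choices give, for instance, axisymmetric fields with or without swirl. Let $X$ be the space of invariant elements of $L^p(\R^d;\R^d)$. A \emph{datum} is an invariant vector field that is homogeneous of degree $-1$ and divergence free in the sense of distributions on $\R^d$. For $1\leq l\leq\infty$ let $\A^l$ be the space of data whose restriction to $\Sp$ is of class $C^l$. We let $\A$ denote any one of the $\A^l$ or, when $d\geq 3$, the space of data whose restriction lies in $L^q(\Sp)$ for a fixed $q\in[d,\infty)$. Each of these carries its usual topology.

With $\PP$ the Leray projection, Duhamel's formula for $u$ at $t=1$ reads
\begin{equation}\label{MildEqn}
U+\T(U\otimes U)=e^{\Delta}a,\quad\mbox{where }\T\Theta=\int_0^1e^{(1-t)\Delta}\PP\Div\left[t^{-1}\Theta(\cdot/\sqrt t)\right]dt.
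\end{equation}
Denote by $\Pro(a)$ the set of solutions $U\in X$ of \eqref{MildEqn}. The choice of $p$ is a matter of convenience. If $a$ is bounded on $\Sp$, then $\Pro(a)$ consists of the invariant solutions with $|U|\leq C(1+|x|)^{-1}$; see Lemma \ref{DecayLem}. A profile is \emph{non-degenerate} if the operator
$$
L_U\phi=\phi+\T(U\otimes\phi+\phi\otimes U)
$$
is injective on $X$. That is, the equations linearized about $u$ have no non-trivial self-similar solution with zero initial value and profile in $X$.

\begin{thm}\label{MainThm}
Let $d\in\{2,3\}$ and let $\G$ be the set of $a\in\A$ for which every element of $\Pro(a)$ is non-degenerate. Then:
\begin{enumerate}
\item\label{DenseItem} $\G$ is open and dense in $\A$.
\item\label{OddItem} For each $a\in\G$ the set $\Pro(a)$ is finite and has an odd number of elements.
\item\label{LocalItem} This number is locally constant on $\G$, and the profiles are locally real analytic functions of the datum.
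\item\label{GaussItem} If $\A=\A^\infty$, then $\G$ has full measure for every Gaussian measure on $\A$ of full support.
\end{enumerate}
\end{thm}

In particular, for generic data, multiplicity of profiles forces the linear instability that underlies the constructions of \cite{JS2,ABC,HWY,CIJP}.

\begin{cor}\label{UnstableCor}
Let $d\in\{2,3\}$. If $a\in\G$ has $2n+1$ profiles, then for at least $n$ of them the linearized equations have a solution $t^{\mu-1/2}\phi(x/\sqrt t)$ with zero initial value, where $\mu>0$ and $\phi\in X\setminus\{0\}$.
\end{cor}

The method also describes what happens as the amplitude of a datum grows, which is the situation considered in \cite{JS2}.

\begin{thm}\label{RayThm}
Let $d\in\{2,3\}$. For all $a$ in a residual subset of $\A$, the set
$$
\mathcal{C}(a)=\left\{(\sigma,U)\in[0,\infty)\times X\colon U\in\Pro(\sigma a)\right\}
$$
has the following properties:
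\begin{enumerate}
\item\label{CurveItem} It is an embedded real analytic curve, possibly disconnected, whose only boundary point is $(0,0)$.
\item\label{SimpleItem} At each of its degenerate points, $L_U$ has a one-dimensional kernel in $X$ and $e^\Delta a\notin L_UX$.
\item\label{DiscreteItem} Each bounded interval contains only finitely many $\sigma\geq0$ with $\sigma a\notin\G$.
\item\label{BranchItem} The component containing $(0,0)$ is a half-line along which $\sigma\to\infty$.
\end{enumerate}
\end{thm}

Thus the branch of small solutions may turn back, but generically it neither forks nor ends. The pitchforks seen numerically in \cite{GS,AGKR}, which occur for symmetric data, are therefore destroyed by a generic perturbation that breaks the symmetry. The restriction $d\leq3$ is needed only for a priori bounds. In every dimension, all profiles of a residual set of data are non-degenerate, and so isolated; see Theorem \ref{AllDimThm}.

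These results are modeled on the work of Bernstein and Wang \cite{BW} on asymptotically conical self-expanders of mean curvature flow, which builds on that of White \cite{White}. Their idea is to treat the cone at infinity as a parameter and to obtain the transversality required by the Sard--Smale theorem \cite{Smale} from the asymptotics of Jacobi fields. By \cite{Bernstein}, a Jacobi field that obstructs deformations has a non-zero trace at infinity, and some variation of the cone detects this trace. We use the same idea with the datum in place of the cone. Note that applying \cite{Smale} directly to \eqref{MildEqn} only gives finiteness for a generic right hand side, that is, after adding a force. The fields $e^\Delta a$ all lie in the kernel of $\LL$, which has infinite codimension.

The pressure prevents the argument of \cite{BW} from being enough. The obstructions are now solutions, $\psi$, of an adjoint equation, and their trace at infinity is the coefficient of $|x|^{1-d}$. When this trace vanishes, the pressure may still give $\psi$ an irrotational tail decaying like a higher power of $|x|^{-1}$. Such a $\psi$ is invisible to every first order variation of the datum. We show that it is visible to second order. A variation that oscillates at frequency $N$ survives diffusion only where $|x|\gtrsim N$, and there its Reynolds stress pairs non-trivially with the tail. This makes the second variation a form of infinite rank, which is an adequate substitute for transversality. Finally, if $\psi$ has no tail at all, Carleman estimates show that it vanishes.

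Infinite rank conditions checked with rapidly oscillating functions were used by Henry \cite{Henry} for perturbations of the domain in elliptic problems. Reaching otherwise inaccessible directions through the quadratic term is familiar from the control theory of Agrachev and Sarychev \cite{AS}. Our unique continuation argument is an analog at infinity of those for the Stokes system in \cite{Regbaoui}; compare the backward uniqueness theorems of \cite{ESS,LYY}.

Earlier work on large profiles concerns existence and a priori bounds \cite{JS1,BT,AGKR,GLX,LMZ,LZZ}, or individual profiles. The latter includes the numerical studies \cite{GS,AGKR,IJP} and the computer-assisted constructions of unstable profiles in \cite{HWY,CIJP}. To our knowledge, it was not known that $\Pro(a)$ is finite, or even countable, for a dense set of data. Two natural questions are not settled here. We do not know whether an obstruction with vanishing trace can actually occur. We also do not prove the remaining conditions that are treated as generic in \cite{JS2}, such as the transversal crossing of complex eigenvalues.

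Section \ref{NotationSec} sets up notation. Section \ref{FredholmSec} contains the Fredholm theory and the regularity of profiles at infinity. In Section \ref{JacobiSec} we find the leading term of an obstruction, and in Section \ref{VariationSec} we show that it is detected by the first or the second variation of the datum. The results above are deduced in Section \ref{StructureSec}. The Carleman estimates are proved in the appendix.

\section{Notation}\label{NotationSec}

\subsection{Basic notions}
We write $r=|x|$, $\langle x\rangle=(1+r^2)^{1/2}$ and $\delta=d/p\in(0,1)$. The $L^q(\R^d)$ norm is $\|\cdot\|_q$, the conjugate exponent is $q'$, and $\langle\cdot,\cdot\rangle$ is the bilinear $L^2$ pairing. Fix a smooth radial function $\chi\colon\R^d\to[0,1]$ that equals $1$ on the ball $B_1$ and vanishes outside $B_2$, and let $\chi_\rho=\chi(\cdot/\rho)$. Our conventions are $(U\otimes V)_{jl}=U_jV_l$, $(\Div\Theta)_j=\partial_l\Theta_{jl}$ and $(\nabla\psi)_{jl}=\partial_l\psi_j$. The symmetric part of $\nabla\psi$ is $\nabla^s\psi$. The formal adjoint of $\LL$ is
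$$
\LL^*=-\Delta+\tfrac12x\cdot\nabla+\tfrac{d-1}{2}.
$$

Every $a\in\A$ lies in $L^{d,\infty}(\R^d)$, so $a\mapsto e^\Delta a$ is continuous from $\A$ to $X$ by the weak Young inequality. Mollifying over $SO(d)$ and then averaging over $G$ shows that $\A^\infty$ is dense in $\A$.

\subsection{Function spaces}
For $\nu\in\R$ let $S^\nu$ be the space of smooth functions on $\R^d$ with $|\nabla^jf|\leq C_j\langle x\rangle^{\nu-j}$ for all $j$. We use the same notation for tensor fields, and for functions defined only on $\{r\geq1\}$. The operators $e^{s\Delta}$, $0\leq s\leq1$, are uniformly bounded on each $S^\nu$. If $b\in\A^\infty$, then
\begin{equation}\label{HeatDataEqn}
e^\Delta b\in S^{-1},\qquad e^\Delta b-b\in S^{-3},\qquad \LL e^\Delta b=0.
\end{equation}
For $1<q<\infty$, in addition to the Sobolev spaces $W^{m,q}$, we use the spaces $\V^{m,q}$ with norm
$$
\|f\|_{\V^{m,q}}=\sum_{j\leq m}\|\langle x\rangle^j\nabla^jf\|_q,
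$$
and we set $\V^{\infty,q}=\bigcap_m\V^{m,q}$. The Sobolev inequality on dyadic annuli gives
\begin{equation}\label{EmbedEqn}
S^{-\nu}\subset\V^{\infty,q}\subset S^{-d/q}\quad\mbox{for }\nu>d/q.
\end{equation}

\subsection{Smooth operators}
For an invertible affine map $g$ of $\R^d$ let $\varrho_gf=f\circ g$, applied to each component. The generators of this action are $\partial_j$ and $x_l\partial_j$. Hence, $f\in\V^{m,q}$ if and only if $g\mapsto\varrho_gf$ is a $C^m$ map into $L^q$. Restricting to translations characterizes $W^{m,q}$ in the same way.

We call a bounded operator $T\colon L^{q_1}\to L^{q_2}$ \emph{smooth} if $g\mapsto T_g=\varrho_gT\varrho_g^{-1}$ is $C^\infty$ in operator norm. Sums, products, adjoints and inverses of smooth operators are smooth. Differentiating $\varrho_gTf=T_g\varrho_gf$ shows that a smooth operator is bounded from $W^{m,q_1}$ to $W^{m,q_2}$ and from $\V^{m,q_1}$ to $\V^{m,q_2}$ for every $m$. Operators with kernel in $C_c^\infty$ are smooth. So is multiplication by an element of $\V^{\infty,p}$, as a map $L^p\to L^{p/2}$. By the Mikhlin theorem, $\PP$ is smooth on each $L^q$.

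\section{Fredholm property of the linearized operator}\label{FredholmSec}

\subsection{The Duhamel operator}
Recall that $e^{s\Delta}\PP\Div$ is convolution with $s^{-(d+1)/2}K(\cdot/\sqrt s)$ for some $K\in S^{-d-1}$; see \cite[Chapter 11]{LR}. Thus,
\begin{equation}\label{KernelEqn}
\T\Theta(x)=\int_0^1t^{\frac d2-1}(1-t)^{-\frac{d+1}2}\int_{\R^d}K\left(\frac{x-\sqrt t\,y}{\sqrt{1-t}}\right)\Theta(y)\,dy\,dt.
\end{equation}
This operator is $O(d)$-equivariant and its values are divergence free. Let $Y_\nu$ be the space of functions for which $\langle x\rangle^\nu f$ is bounded.

\begin{lem}\label{BoundLem}
The operator $\T$ is bounded from $L^{q_1}$ to $L^{q_2}$ if $1\leq q_1<\infty$ and $0\leq\frac1{q_1}-\frac1{q_2}<\frac1d$. It is bounded on $Y_\nu$ if $0<\nu<d$. As a map $L^{p/2}\to L^p$ it is smooth.
\end{lem}

\begin{proof}
By Young's inequality, the integrand of \eqref{KernelEqn} at time $t$ has norm at most
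\begin{equation}\label{YoungEqn}
t^{\frac{d}{2q_1}-1}(1-t)^{-\frac12-\frac d2\left(\frac1{q_1}-\frac1{q_2}\right)}\|K\|_q,\qquad \tfrac1q=1+\tfrac1{q_2}-\tfrac1{q_1},
\end{equation}
as a map $L^{q_1}\to L^{q_2}$. This is integrable in $t$.

If $|\Theta|\leq\langle x\rangle^{-\nu}$, then $|t^{-1}\Theta(x/\sqrt t)|\leq t^{\nu/2-1}(t+r^2)^{-\nu/2}$. As $\nu<d$, the integrand is at most $Ct^{\nu/2-1}(1-t)^{-1/2}\langle x\rangle^{-\nu}$, which gives the second claim.

Finally, for $g(x)=Ax+h$, the operator $\T_g$ is obtained from \eqref{KernelEqn} by replacing $K(z)$ with
$$
|\det A|\,K\left(Az+\tfrac{1-\sqrt t}{\sqrt{1-t}}\,h\right).
$$
The coefficient of $h$ lies in $[0,1]$ and $K\in\V^{\infty,p'}$. So this kernel depends smoothly on $g$ as an element of $L^{p'}$, uniformly in $t$, and we conclude by \eqref{YoungEqn}.
\end{proof}

\begin{prop}\label{SplitProp}
For every $\epsilon>0$ one can write $\T=\T_0+\T_1$, where both terms are $O(d)$-equivariant, $\T_0$ has finite rank and a kernel in $C^\infty_c$, and $\|\T_1\|_{L^{p/2}\to L^p}\leq\epsilon$. In particular, $\T\colon L^{p/2}\to L^p$ is compact.
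\end{prop}

\begin{proof}
By \eqref{YoungEqn}, restricting $t$ to $[\eta,1-\eta]$ with $\eta$ small changes $\T$ by a small amount in norm. The restricted operator has a continuous kernel $k$ with
$$
|k(x,y)|\leq C_\eta\int_{\sqrt\eta}^1\langle x-sy\rangle^{-d-1}\,ds.
$$
Hence, $|k|\leq C_\eta(1+|x|+|y|)^{-1}$, and the $L^1$ norm of $k$ in either variable is bounded uniformly in the other. It follows that the $L^{p'}$ norm of $(1-\chi_\rho(x)\chi_\rho(y))k$ in either variable is $O(\rho^{-1/p})$, uniformly in the other. By Young's inequality for kernels, the corresponding operator $L^{p/2}\to L^p$ has norm $O(\rho^{-1/p})$.

Fix $\rho$ large and approximate $k$ uniformly on $\bar B_{2\rho}\times\bar B_{2\rho}$ by a polynomial. This gives an operator within $\epsilon$ of $\T$ whose kernel is $\chi_\rho(x)\chi_\rho(y)$ times a polynomial. Averaging over $O(d)$ preserves both properties, and we take $\T_0$ to be the average.
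\end{proof}

\begin{cor}\label{FredholmCor}
For $U\in X$ the operator $L_U\colon X\to X$ is a compact perturbation of the identity, and so is Fredholm of index $0$. If $a_i\to a$ in $\A$ and $U_i\in\Pro(a_i)$ are bounded in $X$, then a subsequence converges in $X$ to an element of $\Pro(a)$.
\end{cor}

The next lemma shows that the class of profiles does not depend on $p$.

\begin{lem}\label{DecayLem}
Let $a$ be a datum that is bounded on $\Sp$, let $\lambda\in[0,1]$ and $d<q<\infty$. If $U\in L^q$ satisfies $U+\lambda\T(U\otimes U)=e^\Delta a$, then $U\in Y_1$ and $U-e^\Delta a\in Y_{3/2}$.
\end{lem}

\begin{proof}
We have $e^\Delta a\in Y_1$. Finitely many applications of Lemma \ref{BoundLem} raise the exponent $q$ above $2d$. One more shows that $U$ is bounded and, by the density of $C_c$ in $L^{q/2}$, tends to $0$ at infinity. Write $U=U'+U''$, where $U'$ is bounded with compact support and $\|U''\|_\infty$ is small. Then
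$$
U+\lambda\T(U''\otimes U)=e^\Delta a-\lambda\T(U'\otimes U)\in Y_1.
$$
The map $\phi\mapsto\lambda\T(U''\otimes\phi)$ is a contraction on both $L^q$ and $Y_1\subset L^q$, so $U\in Y_1$. Hence, $U\otimes U\in Y_{3/2}$ and the last claim follows from Lemma \ref{BoundLem}.
\end{proof}

\subsection{Regularity at infinity}\label{RegSubsec}
From now until the end of Section \ref{TransSubsec} we fix $R\geq1$ and a splitting as in Proposition \ref{SplitProp} with $\epsilon=1/(8R)$. Let
$$
\Psi(U)=U+\T_1(U\otimes U),\qquad M_U\phi=D\Psi(U)\phi=\phi+\T_1(U\otimes\phi+\phi\otimes U).
$$
If $\|U\|_p<2R$, then $\|M_U-I\|\leq\frac12$ on $L^p$. The following proof is a version of Angenent's parameter trick \cite{Angenent}.

\begin{prop}\label{RegProp}
Let $a\in\A^\infty$ and $U\in\Pro(a)$ with $\|U\|_p\leq R$. Then $U\in\V^{\infty,p}\subset S^{-\delta}$ and $M_U^{-1}$ is a smooth operator on $L^p$. Moreover, every $\varphi\in L^{p'}$ with $L_U^*\varphi=0$ lies in $\V^{\infty,p'}$.
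\end{prop}

\begin{proof}
By \eqref{HeatDataEqn} and \eqref{EmbedEqn}, $f=\Psi(U)=e^\Delta a-\T_0(U\otimes U)$ lies in $\V^{\infty,p}$. The field $V=\varrho_gU$ depends continuously on $g$ and solves
$$
V+(\T_1)_g(V\otimes V)=\varrho_gf.
$$
This equation is smooth in $(g,V)$, and its derivative in $V$ at $(\mathrm{id},U)$ is the invertible operator $M_U$. By the implicit function theorem, $g\mapsto\varrho_gU$ is smooth, that is, $U\in\V^{\infty,p}$. It follows that $M_U$, $M_U^{-1}$ and their adjoints are smooth.

If $L_U^*\varphi=0$, then $M_U^*\varphi=(M_U-L_U)^*\varphi$. The right hand side is in $C_c^\infty$, because $U$ is smooth and $\T_0$ has a kernel in $C_c^\infty$. Thus $\varphi\in\V^{\infty,p'}$.
\end{proof}

\section{Asymptotic behavior of adjoint Jacobi fields}\label{JacobiSec}
For $U\in X$ let $\J_U$ be the space of invariant $\varphi\in L^{p'}$ with $L_U^*\varphi=0$. We call its elements \emph{adjoint Jacobi fields}. The dual of $X$ is the space of invariant elements of $L^{p'}$, so $\J_U$ is the annihilator of $L_UX$. In this section and the next we fix $a\in\A^\infty$, a profile $U\in\Pro(a)$ with $\|U\|_p\leq R$, and a non-zero $\varphi\in\J_U$.

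\subsection{The adjoint equation}
By Proposition \ref{RegProp} and \eqref{EmbedEqn}, $\PP\varphi\in\V^{\infty,p'}\subset S^{\delta-d}$. Define
$$
\psi(x)=\int_0^1t^{\frac{d-3}2}\left(e^{(1-t)\Delta}\PP\varphi\right)(\sqrt t\,x)\,dt.
$$

\begin{lem}\label{AdjointLem}
The field $\psi$ is invariant, divergence free and lies in $S^{1-d}$. It satisfies
\begin{equation}\label{DualEqn}
\LL^*\psi=\PP\varphi,\qquad \varphi=2(\nabla^s\psi)U,\qquad \langle\T\Theta,\varphi\rangle=-\langle\Theta,\nabla\psi\rangle\quad\mbox{for }\Theta\in L^{p/2}.
\end{equation}
Moreover, setting $f_j=U\cdot\nabla\psi_j-\psi\cdot\partial_jU$, there is a smooth function $q$ so that
\begin{equation}\label{AdjointEqn}
\LL^*\psi=f-\nabla q,\qquad \Delta q=\Div f=\partial_jU_l(\partial_l\psi_j-\partial_j\psi_l)-\psi\cdot\Delta U.
\end{equation}
\end{lem}

\begin{proof}
The first two properties are inherited from $\PP\varphi$. As $\delta<1$,
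$$
|\nabla^j\psi(x)|\leq C_j\int_0^1s^{d-2+j}\langle sx\rangle^{\delta-d-j}\,ds\leq C_j\langle x\rangle^{1-d-j}.
$$
The field $v(x,t)=t^{(d-1)/2}(e^{(1-t)\Delta}\PP\varphi)(\sqrt t\,x)$ solves $t\partial_tv=\LL^*v$. Hence, $\LL^*\psi=\int_0^1\partial_tv\,dt=\PP\varphi$. The third identity of \eqref{DualEqn} follows from the definition of $\T$ by transposing and changing variables. Taking $\Theta=U\otimes\phi+\phi\otimes U$ in it and using $\langle L_U\phi,\varphi\rangle=0$ for all $\phi\in L^p$ gives the second.

Finally, $\varphi=f+\nabla(U\cdot\psi)$ and $\PP\varphi-\varphi$ is a gradient. This gives the first equation of \eqref{AdjointEqn}. The second follows by taking the divergence.
\end{proof}

\subsection{Unique continuation at infinity}

\begin{prop}\label{UCProp}
The field $\psi$ is not in the Schwartz class.
\end{prop}

\begin{proof}
Suppose it is. Then so is $\nabla q=f-\LL^*\psi$ and, after subtracting a constant, so is $q$. As $U\in S^{-\delta}$, on $\{r\geq1\}$ we have
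$$
|f|+r|\Delta q|\leq Cr^{-\delta}\left(|\nabla\psi|+r^{-1}|\psi|\right).
$$
For $\rho\geq1$ let $w=(1-\chi_\rho)\psi$ and $\tilde q=(1-\chi_\rho)q$, and set $I_\tau=\|r^\tau\nabla w\|_2+\|r^{\tau-1}w\|_2<\infty$. Apply Lemma \ref{CarlemanLem} to $w$ and $\tilde q$. For the values of $\tau$ allowed there,
$$
I_\tau\leq C\|r^\tau\LL^*w\|_2\leq C\|r^\tau(\LL^*w+\nabla\tilde q)\|_2+C\|r^{\tau+1}\Delta\tilde q\|_2\leq C\rho^{-\delta}I_\tau+C_\rho(2\rho)^\tau.
$$
Here $C$ is independent of $\rho$ and $\tau$, and the last term, which accounts for $B_{2\rho}$, has $C_\rho$ independent of $\tau$. Choose $\rho$ so that $C\rho^{-\delta}\leq\frac12$ and let $\tau\to\infty$. This shows $\psi=0$ outside $B_{2\rho}$, and so $q=0$ there as well.

By \eqref{AdjointEqn}, the pair $Z=(\psi,q)$ satisfies $|\Delta Z|\leq C(|\nabla Z|+|Z|)$ on each ball. A solution of such an inequality that vanishes on an open set vanishes identically \cite{Aronszajn}. Hence, $\psi\equiv0$ and \eqref{DualEqn} gives $\varphi=0$, a contradiction.
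\end{proof}

\subsection{The leading term}

\begin{prop}\label{LeadingProp}
There are an integer $k\geq d-1$ and a non-zero, smooth, invariant field $H$ on $\R^d\setminus\{0\}$, homogeneous of degree $-k$, so that $\psi-H\in S^{\delta-k-1}$. Moreover,
\begin{equation}\label{FluxEqn}
\Div H=0\quad\mbox{and}\quad\int_{\Sp}x\cdot H=0,
\end{equation}
and if $k\geq d$, then $H$ is curl free.
\end{prop}

\begin{proof}
Write the equation for $\psi$ as
$$
(x\cdot\nabla+d-1)\psi=F,\qquad F=2(\Delta\psi+\PP\varphi)\in S^{\delta-d}.
$$
Then $\frac{d}{ds}\left(s^{d-1}\psi(sx)\right)=s^{d-2}F(sx)$. Therefore,
\begin{equation}\label{ODEEqn}
\psi(x)=\psi_\infty(x)-\int_1^\infty s^{d-2}F(sx)\,ds,\qquad \psi_\infty(x)=\lim_{s\to\infty}s^{d-1}\psi(sx).
\end{equation}
The field $\psi_\infty$, the \emph{trace at infinity} of $\psi$, is smooth and homogeneous of degree $1-d$, and the integral lies in $S^{\delta-d}$. If $\psi_\infty\neq0$, take $k=d-1$ and $H=\psi_\infty$.

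Otherwise, $\psi\in S^{\delta-d}$. Suppose, inductively, that $\psi\in S^{\delta-k}$ for some $k\geq d$. As $U\in S^{-\delta}$, we have $f\in S^{-k-1}$. So, by \eqref{AdjointEqn}, $\nabla q\in S^{\delta-k}$ and $\Delta\nabla q\in S^{-k-3}$. Lemma \ref{MultipoleLem} gives a field $Y$, homogeneous of degree $-k$, with $\nabla q-Y\in S^{\delta-k-1}$. Being the leading term of a gradient, $Y$ is curl free. Now $F=2(\Delta\psi+f-\nabla q)$, so $F+2Y\in S^{\delta-k-1}$, and \eqref{ODEEqn} gives
$$
\psi-\frac{2}{k+1-d}\,Y\in S^{\delta-k-1}.
$$
If $Y\neq0$, this defines $H$. If $Y=0$, the induction continues with $k+1$. By Proposition \ref{UCProp} it must stop.

In either case $H$ is the limit of $s^k\psi(s\,\cdot)$. So it is invariant, and \eqref{FluxEqn} holds because $\psi$ is divergence free on all of $\R^d$.
\end{proof}

\section{First and second variations of the datum}\label{VariationSec}
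We keep the notation of Section \ref{JacobiSec}. For $b,b'\in\A$ let
$$
\phi_b=M_U^{-1}e^\Delta b\quad\mbox{and}\quad Q_\varphi(b,b')=\int_{\R^d}\nabla^s\psi(\phi_b,\phi_{b'})\,dx.
$$
This is a continuous symmetric bilinear form, which we extend bilinearly to complex data. The purpose of this section is to prove the following alternative.

\begin{thm}\label{AlternativeThm}
If $k=d-1$, then $\langle e^\Delta b,\varphi\rangle\neq0$ for some $b\in\A^\infty$. If $k\geq d$, then $Q_\varphi$ has infinite rank on $\A^\infty$.
\end{thm}

\subsection{The first variation}

\begin{proof}[Proof of Theorem \ref{AlternativeThm} for $k=d-1$]
Let $b\in\A^\infty$ and $W=e^\Delta b$. As $W$ is divergence free, $\langle W,\varphi\rangle=\langle W,\LL^*\psi\rangle$. We have
$$
W\cdot\LL^*\psi-\psi\cdot\LL W=\Div\left(\psi_j\nabla W_j-W_j\nabla\psi_j+\tfrac12(W\cdot\psi)x\right).
$$
Integrating over large balls and using \eqref{HeatDataEqn} gives
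$$
\langle e^\Delta b,\varphi\rangle=\frac12\int_{\Sp}b\cdot H.
$$
Suppose this vanishes for all $b\in\A^\infty$. If $d=2$, then $H$ is itself a datum, as it is the limit in $L^1_{loc}$ of the divergence free fields $s\psi(s\,\cdot)$. Taking $b=H$ gives a contradiction.

Let $d\geq3$. As $H$ is invariant, averaging over $G$ shows that the integral also vanishes when $b$ is not invariant. Take $b=\Div\Sigma$, where $\Sigma$ is any smooth antisymmetric matrix field that is homogeneous of degree $0$. The divergence of a vector field homogeneous of degree $1-d$ has integral zero over $\Sp$. Applying this to $H_j\Sigma_{jl}$ gives $\int_{\Sp}\Sigma_{jl}\partial_lH_j=0$. Hence, $H$ is curl free and so $\nabla(x\cdot H)=(2-d)H$. By \eqref{FluxEqn}, $x\cdot H$ is harmonic. Being homogeneous of degree $2-d$, it is constant on $\Sp$, and the constant is $0$ by \eqref{FluxEqn}. Thus $H=0$, a contradiction.
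\end{proof}

\subsection{Oscillating data}
For the rest of the section $k\geq d$. Let $\theta=r^{k-1}x\cdot H$. This function is invariant and homogeneous of degree $0$. As $H$ is curl free, $\nabla(x\cdot H)=(1-k)H\neq0$. So $\theta$ does not vanish identically and, by \eqref{FluxEqn}, it is not constant. By Sard's theorem, its range contains a closed interval of non-zero regular values. Let $\beta$ be the composition of $\theta$ with a non-trivial bump function supported in this interval. Then $\theta\beta^2$ has one sign and is not identically zero, and $|\nabla\theta|\geq c/r$ on the support of $\beta$.

Near this support define the antisymmetric matrix field
$$
\Upsilon_{jl}=\frac{x_j\partial_l\theta-x_l\partial_j\theta}{r^2|\nabla\theta|^2},
$$
which is homogeneous of degree $0$. Let $\Omega_{jl}=x_j\partial_l-x_l\partial_j$. Since $x\cdot\nabla\theta=0$,
\begin{equation}\label{UpsilonEqn}
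\Upsilon\nabla\theta=\frac{x}{r^2}\quad\mbox{and}\quad\sum_{j<l}\Upsilon_{jl}\,\Omega_{jl}\theta=1.
\end{equation}
Call a smooth complex vector field on $\R^d\setminus\{0\}$ an \emph{amplitude} if it is homogeneous of degree $-1$ and supported in the support of $\beta$. For an amplitude $v$ and $N\geq1$ set $w_N[v]=e^\Delta(e^{\ii N\theta}v)$.

\begin{lem}\label{OscLem}
For every amplitude $v$ and $m\geq0$ the following hold, with constants independent of $N$:
\begin{enumerate}
\item\label{PointItem} $|\nabla^mw_N[v]|\leq C(N+r)^{-1}$, and so $\|w_N[v]\|_{W^{m,p}}\leq CN^{\delta-1}$.
\item\label{WeakItem} $|\langle w_N[v],\zeta\rangle|\leq CN^{\delta-1-m}\|\zeta\|_{\V^{m,p'}}$ for all $\zeta\in\V^{m,p'}$.
\item\label{LimitItem} $e^{-\ii N\theta}Nw_N[v](N\,\cdot)\to e^{-|\nabla\theta|^2}v$ in $L^p$ as $N\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
As $|e^{\ii N\theta}v|\leq C/r$, we have $|\nabla^mw_N[v]|\leq C\langle x\rangle^{-1}$. The rotations $\Omega_{jl}$ commute with $e^\Delta$, so \eqref{UpsilonEqn} gives
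\begin{equation}\label{RotationEqn}
w_N[v]=\frac1{\ii N}\sum_{j<l}\Big(\Omega_{jl}w_N[\Upsilon_{jl}v]-w_N[\Omega_{jl}(\Upsilon_{jl}v)]\Big).
\end{equation}
The fields in square brackets are amplitudes. Applying the previous bound to them yields $|\nabla^mw_N[v]|\leq C/N$. This proves Item \eqref{PointItem}, and hence Item \eqref{WeakItem} for $m=0$. The general case follows by induction from \eqref{RotationEqn}, because $\Omega_{jl}$ is skew-adjoint and bounded from $\V^{m,p'}$ to $\V^{m-1,p'}$.

Let $\Gamma$ be the kernel of $e^\Delta$. By homogeneity, for $y\neq0$,
$$
e^{-\ii N\theta(y)}Nw_N[v](Ny)=\int_{\R^d}\Gamma(z)e^{\ii N(\theta(y-z/N)-\theta(y))}v(y-z/N)\,dz.
$$
This tends to $v(y)\int\Gamma(z)e^{-\ii z\cdot\nabla\theta(y)}dz=e^{-|\nabla\theta(y)|^2}v(y)$. By Item \eqref{PointItem} it is dominated by $C(1+|y|)^{-1}\in L^p$, which proves Item \eqref{LimitItem}.
\end{proof}

Now define
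$$
b_N=\Div\left(\frac{1}{\ii N}e^{\ii N\theta}\beta\,\Upsilon\right)=e^{\ii N\theta}\left(\beta\frac{x}{r^2}+\frac1Nv_1\right),
$$
where $v_1=-\ii\Div(\beta\Upsilon)$ is an amplitude. As $\Upsilon$ is antisymmetric, the real and imaginary parts of $b_N$ lie in $\A^\infty$. Write $\phi_N=\phi_{b_N}$ and $\tilde\phi_N=N\phi_N(N\,\cdot)$.

\begin{cor}\label{OscCor}
For every $m\geq0$,
\begin{equation}\label{PhiBoundEqn}
\|\phi_N\|_{W^{m,p}}\leq CN^{\delta-1}\quad\mbox{and}\quad|\langle\phi_N,\zeta\rangle|\leq CN^{\delta-1-m}\|\zeta\|_{\V^{m,p'}}.
\end{equation}
Moreover, $e^{-\ii N\theta}\tilde\phi_N\to w=e^{-|\nabla\theta|^2}\beta x/r^2$ in $L^p$.
\end{cor}

\begin{proof}
By Proposition \ref{RegProp}, $M_U^{-1}$ is bounded on $W^{m,p}$ and its adjoint is bounded on $\V^{m,p'}$. So \eqref{PhiBoundEqn} follows from Lemma \ref{OscLem}. By Item \eqref{PointItem} of that lemma, $N^{1-\delta}e^\Delta b_N$ is bounded in $L^p$ and tends to $0$ uniformly, hence weakly. As $M_U^{-1}-I$ is compact, $N^{1-\delta}\|\phi_N-e^\Delta b_N\|_p\to0$. Since $\|Nf(N\,\cdot)\|_p=N^{1-\delta}\|f\|_p$, the last claim follows from Item \eqref{LimitItem}.
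\end{proof}

\subsection{The second variation}

\begin{proof}[Proof of Theorem \ref{AlternativeThm} for $k\geq d$]
We first show that
\begin{equation}\label{HessianLimitEqn}
\lim_{N\to\infty}N^{k+3-d}Q_\varphi(b_N,\bar b_N)=-k\int_{\R^d}r^{-k-3}\,\theta\beta^2e^{-2|\nabla\theta|^2}\,dx\neq0.
\end{equation}
The integral converges at the origin because $|\nabla\theta|\geq c/r$ on the support of $\beta$. It is non-zero by the choice of $\beta$. Fix $\epsilon>0$, let $N\geq1/\epsilon$, and split the integral defining $Q_\varphi$ using $\chi_{\epsilon N}$.

The inner part is $\langle\phi_N,\zeta\rangle$ with $\zeta=\chi_{\epsilon N}(\nabla^s\psi)\bar\phi_N$. Take $m=k+1$. As $\nabla^s\psi\in S^{-m}$,
$$
\sum_{j\leq m}\langle x\rangle^j|\nabla^j\zeta|\leq C\,\mathbf{1}_{B_{2\epsilon N}}\sum_{j\leq m}|\nabla^j\phi_N|.
$$
By H\"older's inequality and \eqref{PhiBoundEqn}, $\|\zeta\|_{\V^{m,p'}}\leq C(\epsilon N)^{d-2\delta}N^{\delta-1}$. Using \eqref{PhiBoundEqn} again,
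$$
N^{k+3-d}|\langle\phi_N,\zeta\rangle|\leq C\epsilon^{d-2\delta},
$$
where $C$ is independent of $\epsilon$ and $d-2\delta>0$.

After a change of variables, $N^{k+3-d}$ times the outer part equals
$$
\int_{\R^d}(1-\chi_\epsilon)\,N^{k+1}(\nabla^s\psi)(Ny)\big(\tilde\phi_N,\overline{\tilde\phi_N}\big)\,dy.
$$
By Proposition \ref{LeadingProp}, $N^{k+1}(\nabla^s\psi)(N\,\cdot)$ tends pointwise to $\nabla^sH$ and is dominated by $Cr^{-k-1}$. As $k+1>d$, it converges in $L^{(p/2)'}(\{r\geq\epsilon\})$. By Corollary \ref{OscCor}, $\tilde\phi_N\otimes\overline{\tilde\phi_N}\to w\otimes w$ in $L^{p/2}$. So the displayed integral tends to $\int(1-\chi_\epsilon)\nabla^sH(w,w)$. By Euler's identity,
$$
\nabla^sH(x,x)=-k\,x\cdot H=-kr^{1-k}\theta.
$$
Letting $\epsilon\to0$ proves \eqref{HessianLimitEqn}.

On the other hand, fix $b\in\A^\infty$. Then $\phi_b\in\V^{\infty,p}$ and so $(\nabla^s\psi)\phi_b\in\V^{\infty,p'}$. By \eqref{PhiBoundEqn}, $Q_\varphi(b_N,b)=O(N^{-m})$ for every $m$. If $Q_\varphi$ had finite rank on $\A^\infty$, there would be $e_1,\dots,e_n\in\A^\infty$ with
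$$
Q_\varphi(b,b')=\sum_{i=1}^n\pm Q_\varphi(b,e_i)Q_\varphi(b',e_i)\quad\mbox{for all }b,b'\in\A^\infty.
$$
Then $Q_\varphi(b_N,\bar b_N)$ would decay faster than every power of $N$, contradicting \eqref{HessianLimitEqn}.
\end{proof}

\section{Structure of the space of self-similar solutions}\label{StructureSec}

\subsection{Finite dimensional reduction}
Let $\mathcal{B}$ be the open ball of radius $2R$ about $0$ in $X$. As $\|D\Psi-I\|\leq\frac12$ on $\mathcal{B}$, the map $\Psi$ is an analytic diffeomorphism of $\mathcal{B}$ onto an open subset of $X$. Let $\zeta_1,\dots,\zeta_m\in X$ be a basis for the image under $\T_0$ of the $G$-invariant tensor fields, and write $\kappa\cdot\zeta=\sum\kappa_i\zeta_i$ for $\kappa\in\R^m$. On the open subset of $\A\times\R^m$ where it makes sense, define
$$
\mathbf{U}(a,\kappa)=\Psi^{-1}(e^\Delta a+\kappa\cdot\zeta).
$$
Then $\mathbf{U}+\T(\mathbf{U}\otimes\mathbf{U})-e^\Delta a=\kappa\cdot\zeta+\T_0(\mathbf{U}\otimes\mathbf{U})$. So there is a map $F$ with values in $\R^m$, analytic in $(e^\Delta a,\kappa)$, such that
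\begin{equation}\label{ReducedEqn}
\mathbf{U}+\T(\mathbf{U}\otimes\mathbf{U})-e^\Delta a=F(a,\kappa)\cdot\zeta.
\end{equation}
The zeros of $F(a,\cdot)$ correspond bijectively to the elements $U$ of $\Pro(a)\cap\mathcal{B}$, with inverse given by $\kappa\cdot\zeta=-\T_0(U\otimes U)$.

\begin{lem}\label{ReductionLem}
Let $F(a,\kappa)=0$ and $U=\mathbf{U}(a,\kappa)$. The map $\varphi\mapsto c=(\langle\zeta_i,\varphi\rangle)_{i=1}^m$ is an isomorphism of $\J_U$ onto $\{c\in\R^m\colon c\cdot D_\kappa F=0\}$. At $(a,\kappa)$ one has
$$
c\cdot D_aF(b)=-\langle e^\Delta b,\varphi\rangle.
$$
If, in addition, $a\in\A^\infty$ and $\|U\|_p\leq R$, then $c\cdot D_a^2F=-2Q_\varphi$.
\end{lem}

\begin{proof}
Evaluate \eqref{ReducedEqn} at a nearby point $(a',\kappa')$, subtract its value at $(a,\kappa)$ and pair with $\varphi$. With $V=\mathbf{U}(a',\kappa')-U$ and $\langle L_UV,\varphi\rangle=0$, this gives
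$$
c\cdot F(a',\kappa')=\langle\T(V\otimes V),\varphi\rangle-\langle e^\Delta(a'-a),\varphi\rangle.
$$
Hence, $c\cdot D_\kappa F=0$. The two formulas follow from $D_a\mathbf{U}(b)=\phi_b$ and \eqref{DualEqn}.

The operator $L_U-M_U$ maps $X$ into the span of the $\zeta_i$. So if $c=0$, then $\varphi$ annihilates $M_UX=X$ and $\varphi=0$. For the same reason, every element of the kernel of $L_U$ in $X$ has the form $M_U^{-1}(\dot\kappa\cdot\zeta)$. Differentiating \eqref{ReducedEqn} gives $L_UM_U^{-1}(\dot\kappa\cdot\zeta)=(D_\kappa F\dot\kappa)\cdot\zeta$. Thus $L_U|_X$ and $D_\kappa F$ have kernels of equal dimension. Both have index $0$, so the injective map $\varphi\mapsto c$ is onto.
\end{proof}

\subsection{Transversality}\label{TransSubsec}
The next lemma replaces the usual parametric transversality theorem; compare \cite[Theorem 5.4]{Henry}.

\begin{lem}\label{SardLem}
Let $E$ be a finite dimensional vector space, $f(z,y)$ a smooth map from an open subset of $E\times\R^n$ to $\R^m$, and $Z\subset f^{-1}(0)$. Suppose that $c\cdot D_z^2f$ has rank at least $m+n$ at every point of $Z$ and for every $c\in\mathbb{S}^{m-1}$ such that $c\cdot Df=0$ at that point. Then, for almost every $z\in E$, $D_yf(z,y)$ is surjective whenever $(z,y)\in Z$.
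\end{lem}

\begin{proof}
Consider the set of $(z,y,c)\in Z\times\mathbb{S}^{m-1}$ with $c\cdot Df(z,y)=0$. Near each of its points, some $m+n$ components of $c\cdot D_zf$ have independent differentials. So it is covered by countably many submanifolds of dimension
$$
\dim E+n+(m-1)-(m+n)=\dim E-1,
$$
and its projection to $E$ has measure zero. Over every other $z$, the points of $Z$ belong to the manifold formed by the zeros of $f$ at which $Df$ is surjective. By Sard's theorem, almost every $z$ is a regular value of the projection of this manifold to $E$. At a regular point of the projection, $D_yf$ is surjective.
\end{proof}

Let $\G_R$ be the set of $a\in\A$ such that every $U\in\Pro(a)$ with $\|U\|_p\leq R$ is non-degenerate. Let $\G_R'$ be the set of $a\in\A$ such that
\begin{equation}\label{RayTransEqn}
L_UX+\R\,e^\Delta a=X
\end{equation}
whenever $\sigma\in[R^{-1},R]$, $U\in\Pro(\sigma a)$ and $\|U\|_p\leq R$.

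\begin{thm}\label{AllDimThm}
For every $d\geq2$ the sets $\G_R$ and $\G_R'$ are open and dense in $\A$. If $\A=\A^\infty$, they have full measure for every Gaussian measure on $\A$ of full support.
\end{thm}

\begin{proof}
Surjectivity is an open condition on bounded operators, so openness follows from Corollary \ref{FredholmCor}. Let $\mathcal{H}$ be a dense linear subspace of $\A^\infty$ and fix $a_0\in\A^\infty$. For $a\in\A$ let $\mathcal{Z}(a)$ be the set of $(\sigma,\kappa,c)\in[R^{-1},R]\times\R^m\times\mathbb{S}^{m-1}$ with $F(\sigma a,\kappa)=0$ and $\|\mathbf{U}(\sigma a,\kappa)\|_p\leq R$. It is compact by Corollary \ref{FredholmCor}. Given a finite dimensional subspace $E\subset\mathcal{H}$, consider the condition that, at $(\sigma a,\kappa)$,
\begin{equation}\label{RankEqn}
c\cdot D_\kappa F\neq0\quad\mbox{or}\quad c\cdot D_aF|_E\neq0\quad\mbox{or}\quad\operatorname{rank}\left(c\cdot D_a^2F|_{E\times E}\right)\geq2m+1.
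\end{equation}
By Lemma \ref{ReductionLem}, Theorem \ref{AlternativeThm} and the density of $\mathcal{H}$, each point of $\mathcal{Z}(a_0)$ satisfies \eqref{RankEqn} for some $E$. The condition is open and is preserved when $E$ is enlarged. Hence, one $E$ works for all of $\mathcal{Z}(a_0)$. By Corollary \ref{FredholmCor}, it also works for all of $\mathcal{Z}(a)$ when $a$ lies in some open neighborhood $\mathcal{O}$ of $a_0$ in $\A$.

Given any $a\in\A$, apply Lemma \ref{SardLem} to the two maps
$$
(z,\kappa)\mapsto F(a+z,\kappa)\quad\mbox{and}\quad(z,(\sigma,\kappa))\mapsto F(\sigma(a+z),\kappa),
$$
for which $n=m$ and $n=m+1$. In both cases $Z$ is the set of zeros with $a+z\in\mathcal{O}$ and $\|\mathbf{U}\|_p\leq R$, and in the second we also require $\sigma\in[R^{-1},R]$. The hypothesis of the lemma follows from \eqref{RankEqn}. By Lemma \ref{ReductionLem}, surjectivity of $D_yf$ is equivalent to non-degeneracy in the first case and to \eqref{RayTransEqn} in the second. So, with $\mathcal{S}=\mathcal{O}\setminus(\G_R\cap\G'_R)$,
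\begin{equation}\label{NullEqn}
\{z\in E\colon a+z\in\mathcal{S}\}\mbox{ has Lebesgue measure zero for every }a\in\A.
\end{equation}
Taking $a=a_0$ shows that $a_0$ is in the closure of $\G_R\cap\G'_R$. As $\A^\infty$ is dense in $\A$, this proves density.

Finally, let $\gamma$ be a Gaussian measure of full support on $\A=\A^\infty$, and take $\mathcal{H}$ to be its Cameron--Martin space, which is dense. By \eqref{NullEqn} and Fubini's theorem, $\gamma(\mathcal{S}-z)=0$ for some $z\in E$. Translation by $z$ preserves null sets, so $\gamma(\mathcal{S})=0$. Countably many of the sets $\mathcal{O}$ cover $\A^\infty$, and the last claim follows.
\end{proof}

\subsection{A priori bounds}
The following estimate is known. For $d=3$ we include a proof in our setting, using the splitting argument of Bradshaw and Tsai \cite{BT}. For $d=2$ we rely on \cite{AGKR}.

\begin{prop}\label{AprioriProp}
Let $d\in\{2,3\}$. Every element of $\A$ has a neighborhood $\mathcal{O}$ for which there is an $R$ such that $\|U\|_p<R$ whenever $U\in X$, $a\in\mathcal{O}$, $\lambda\in[0,1]$ and
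\begin{equation}\label{HomotopyEqn}
U+\lambda\T(U\otimes U)=e^\Delta a.
\end{equation}
\end{prop}

\begin{proof}
Let $d=2$. By \cite[Proposition 2.3]{AGKR}, if $U$ solves \eqref{HomotopyEqn} and $U-e^\Delta a\in Y_{3/2}$, then the $Y_{3/2}$ norm of $U-e^\Delta a$ is bounded in terms of $\|a\|_{C^{1/2}(\mathbb{S}^1)}$ alone. Lemma \ref{DecayLem} shows that this applies to every solution in $X$.

Let $d=3$, so $p=4$. Set $W=e^\Delta a$, $\Theta=\lambda U\otimes U\in L^2$ and $V=U-W=-\T\Theta$. The field $t^{-1/2}V(x/\sqrt t)$ is the Duhamel solution of the heat equation with source $-\PP\Div[t^{-1}\Theta(\cdot/\sqrt t)]$, and $t^{-1}\Theta(\cdot/\sqrt t)\in L^2(\R^3\times(0,1))$. The energy identity for the heat equation shows that $V\in H^1$ and
$$
\|\nabla V\|_2^2+\tfrac14\|V\|_2^2=\langle\Theta,\nabla V\rangle.
$$
Choose a divergence free $Z\in C_c^\infty$ with $\|W-Z\|_4<\epsilon$. The same $Z$ works for all nearby data. As $\LL V=-\PP\Div\Theta$, we have $\langle\Theta,\nabla Z\rangle=\langle V,\LL^*Z\rangle$. As $U=(W-Z)+(V+Z)$ is divergence free and $V+Z\in H^1$,
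$$
\langle\Theta,\nabla(V+Z)\rangle=\lambda\langle(W-Z)\otimes U,\nabla(V+Z)\rangle.
$$
Combining these identities with the Sobolev inequality gives
$$
\tfrac14\|V\|_{H^1}^2\leq\epsilon\left(\|W\|_4+C\|V\|_{H^1}\right)\left(\|V\|_{H^1}+\|\nabla Z\|_2\right)+\|\LL^*Z\|_2\|V\|_2.
$$
Taking $\epsilon=1/(8C)$ bounds $\|V\|_{H^1}$, and hence $\|U\|_4$.
\end{proof}

\subsection{Global structure}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Proposition \ref{AprioriProp}, near each point of $\A$ the set $\G$ coincides with some $\G_R$. Moreover, $\G=\bigcap_{R\in\mathbb{N}}\G_R$. So Items \eqref{DenseItem} and \eqref{GaussItem} follow from Theorem \ref{AllDimThm}.

Let $a\in\G$. The set $\Pro(a)$ is compact by Proposition \ref{AprioriProp} and Corollary \ref{FredholmCor}, and discrete by the inverse function theorem. So it is finite. The analytic inverse function theorem continues each of its elements to nearby data, and Proposition \ref{AprioriProp} and Corollary \ref{FredholmCor} show that nearby data have no other profiles. This proves Item \eqref{LocalItem}.

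By Propositions \ref{SplitProp} and \ref{AprioriProp}, \eqref{HomotopyEqn} is an admissible homotopy for the Leray--Schauder degree on a large ball of $X$. At $\lambda=0$ the degree is $1$. Therefore,
\begin{equation}\label{DegreeEqn}
\sum_{U\in\Pro(a)}\operatorname{sgn}L_U=1,
\end{equation}
where $\operatorname{sgn}L_U=\pm1$ is the Leray--Schauder degree of $L_U$ on $X$. This completes the proof of Item \eqref{OddItem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{UnstableCor}]
For $\mu\geq0$ define $\T^\mu$ by inserting the factor $t^\mu$ in \eqref{KernelEqn}, and let $L_U^\mu$ be the corresponding version of $L_U$. The proof of Proposition \ref{SplitProp} shows that $\T^\mu$ is compact. By \eqref{YoungEqn}, it is norm continuous in $\mu$ and tends to $0$ as $\mu\to\infty$. Hence, if $\operatorname{sgn}L_U=-1$, then $L^\mu_U\phi=0$ for some $\mu>0$ and $\phi\in X\setminus\{0\}$. This is Duhamel's formula for the solution $t^{\mu-1/2}\phi(x/\sqrt t)$ of the linearized equations. By \eqref{DegreeEqn}, exactly $n$ profiles have sign $-1$.
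\end{proof}

\begin{proof}[Proof of Theorem \ref{RayThm}]
If $U\in\Pro(0)$, then $U/\lambda$ solves \eqref{HomotopyEqn} with $a=0$ for every $\lambda\in(0,1]$. So $\Pro(0)=\{0\}$ by Proposition \ref{AprioriProp}, and this profile is non-degenerate. Let $a$ lie in the set $\bigcap_{R\in\mathbb{N}}\G'_R$, which is residual by Theorem \ref{AllDimThm}. Then \eqref{RayTransEqn} holds at every point of $\mathcal{C}(a)$. As $L_U$ has index $0$, this gives Item \eqref{SimpleItem} and, by the analytic implicit function theorem, Item \eqref{CurveItem}.

By Proposition \ref{AprioriProp} and Corollary \ref{FredholmCor}, $\sigma$ is a proper analytic function on $\mathcal{C}(a)$. Its critical points are exactly the degenerate profiles. Each critical point is either isolated or has a neighborhood on which $\sigma$ is constant, so Item \eqref{DiscreteItem} follows by compactness. Finally, a connected one-dimensional manifold with exactly one boundary point is a half-line, and properness gives Item \eqref{BranchItem}.
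\end{proof}

\appendix

\section{Estimates for $\Delta$ and $\LL^*$ near infinity}
The second inequality below is classical. We prove both because they come from the same computation.

\begin{lem}\label{CarlemanLem}
There is a $C=C(d)$ such that, for every $\tau\in\frac14+\mathbb{Z}$ with $\tau\geq d+3$ and every real Schwartz function $w$ that vanishes near the origin,
\begin{align}
\|r^\tau\nabla w\|_2+\|r^{\tau-1}w\|_2&\leq C\|r^\tau\LL^*w\|_2,\label{DriftCarlemanEqn}\\
\|r^\tau\nabla w\|_2&\leq C\|r^{\tau+1}\Delta w\|_2.\label{LaplaceCarlemanEqn}
\end{align}
\end{lem}

\begin{proof}
Let $\gamma\geq d+2$. Write $r=e^s$ and regard $v=r^{\gamma+(d-2)/2}w$ as a function on the cylinder $\R\times\Sp$, where all unmarked norms and integrals are taken. For any function $h$ one has $\|r^{\gamma+(d-2)/2}h\|=\|r^{\gamma-1}h\|_2$. Let a prime denote $\partial_s$, let $\nabla_\omega$ be the gradient on $\Sp$, and set $\Lambda=-\Delta_{\Sp}+(d-2)^2/4$. The eigenvalues of $\Lambda$ are $\ell^2$ with $\ell\in\frac{d-2}{2}+\mathbb{N}_0$. Then
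$$
r^{\gamma+\frac d2}|\nabla w|\leq C\left(\gamma|v|+|v'|+|\nabla_\omega v|\right)\quad\mbox{and}\quad r^{\gamma+\frac d2+1}\Delta w=(\partial_s-\gamma)^2v-\Lambda v.
$$

The symbol of the last operator is $(\ii\xi-\gamma-\ell)(\ii\xi-\gamma+\ell)$. If $\gamma\in\frac14+\mathbb{Z}$, its modulus is at least $\frac14(\xi^2+\gamma^2+\ell^2)^{1/2}$. Plancherel's theorem with $\gamma=\tau$ gives \eqref{LaplaceCarlemanEqn}.

Next, $r^{\gamma+\frac d2+1}\LL^*w=\mathsf{S}v+\mathsf{A}v$, where
$$
\mathsf{S}v=-v''+(\Lambda-\gamma^2)v-\mu r^2v,\qquad \mathsf{A}v=\left(2\gamma+\tfrac12r^2\right)v'+\tfrac12r^2v,
$$
and $\mu=\frac\gamma2-\frac{d-2}4\geq\frac\gamma4+1$. Here $\mathsf{S}$ is symmetric, while $\mathsf{A}$ is antisymmetric and commutes with $\Lambda$. Integrating by parts,
$$
2\int\mathsf{S}v\,\mathsf{A}v=\int2r^2(v')^2+(4\gamma\mu-2)r^2v^2+\mu r^4v^2.
$$
Therefore,
$$
\|\mathsf{S}v\|^2+\int r^2(v')^2+\gamma^2r^2v^2+\mu r^4v^2\leq\|\mathsf{S}v+\mathsf{A}v\|^2=\|r^{\gamma+1}\LL^*w\|_2^2.
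$$
Pairing $\mathsf{S}v$ with $r^2v$ gives
$$
\int r^2|\nabla_\omega v|^2\leq\|\mathsf{S}v\|\,\|r^2v\|+\int(\gamma^2+2)r^2v^2+\mu r^4v^2\leq C\|r^{\gamma+1}\LL^*w\|_2^2.
$$
The last two estimates with $\gamma=\tau-1$ give \eqref{DriftCarlemanEqn}.
\end{proof}

We close with the standard multipole expansion, in the form used in Section \ref{JacobiSec}.

\begin{lem}\label{MultipoleLem}
Let $k\geq d$ be an integer. If $w\in S^{\delta-k}$ and $\Delta w\in S^{\delta-k-3}$, then there is a harmonic function $Y$ on $\R^d\setminus\{0\}$, homogeneous of degree $-k$, with $w-Y\in S^{\delta-k-1}$.
\end{lem}

\begin{proof}
Let $\mathcal{N}$ be the fundamental solution of $\Delta$. By Green's formula, $w=\mathcal{N}*\Delta w$. Let $n=k+2-d$ and let $\mathcal{R}(x,y)$ be the difference between $\mathcal{N}(x-y)$ and its Taylor polynomial of degree $n$ in $y$. This is homogeneous of degree $2-d$ in $(x,y)$. For fixed $x\neq0$ it is locally integrable in $y$, of size $O(|y|^{n+1})$ near $0$ and $O(|y|^n)$ near infinity. As $0<\delta<1$, the following integral converges and, by scaling,
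$$
\int_{\R^d}|\mathcal{R}(x,y)|\,|y|^{\delta-k-3}\,dy=C|x|^{\delta-k-1}.
$$
The moments of $\Delta w$ of order at most $n$ are finite, so
$$
w=\sum_{|\alpha|\leq n}c_\alpha\partial^\alpha\mathcal{N}+O(r^{\delta-k-1}).
$$
For each $j<n$ the terms with $|\alpha|=j$ must sum to zero, because $w=O(r^{\delta-k})$. Let $Y$ be the sum of the terms with $|\alpha|=n$. Interior estimates for $w-Y$ on dyadic annuli give the bounds on its derivatives.
\end{proof}

\end{document}
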